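# A level-set proof of the extended $L^p$ range for the trilinear Hilbert transform

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For Schwartz functions on $\mathbb R$, let
$$T(f_1,f_2,f_3)(x)=\operatorname{p.v.}\int_{\mathbb R} f_1(x-t)f_2(x-2t)f_3(x-3t)\,\frac{dt}{t}.$$

**Theorem 1** (Hu [H]). *Let $2<p_1,p_2,p_3<\infty$ and $1/r=1/p_1+1/p_2+1/p_3$, with $2/3<r<2$. Then*
$$\|T(f_1,f_2,f_3)\|_r\lesssim \|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3},$$
*and $T$ has a unique bounded trilinear extension $L^{p_1}\times L^{p_2}\times L^{p_3}\to L^r$.*

### Previous results

Lacey and Thiele [LT] treated the bilinear transform. Tao [T] and Durcik, Kovač and Thiele [DKT] proved nontrivial but non-uniform bounds for truncations of $T$. OpenAI [O] proved the case $p_1=p_2=p_3=3$ by means of a local estimate, [O, Proposition 2.3].

Hu deduced Theorem 1 from that local estimate. His proof, the only one I know, has three parts:

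1. A recursive stopping time produces a sparse family.
2. Three shifted lattices, a partition of unity and a splitting into finitely many classes transfer the sparse bound to $T$.
3. The sparse bound gives $r\ge1$ by duality, and $r<1$ by the weighted multilinear extrapolation theorem of Li, Martell and Ombrosi [LMO].

### What is new

We give a short elementary deduction of Theorem 1, in its full range, from the same local estimate. It uses no sparse families, recursive stopping time, assignment of kernels to shifted lattices, weights or extrapolation. Apart from the local estimate, the only theorem it needs beyond basic integration theory is the Hardy–Littlewood maximal theorem.

The idea is to write $T$ as an integral over all intervals, and to sort the intervals by the size of the maximal functions on them. This sorting does not depend on a lattice. We can therefore average over lattices in $L^1$, one class at a time, and pass to $L^r$ afterwards, even when $r<1$. The same sorting absorbs the error term in the local estimate.

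Write
$$\langle f\rangle_{q,I}=\Big(\frac1{|I|}\int_I|f|^q\Big)^{1/q},\qquad M_qf(x)=\sup_{I\ni x}\langle f\rangle_{q,I},$$
where the supremum is over all bounded intervals containing $x$. The argument gives the following inequality. Property $P(q)$ is the local estimate, stated in Section 2.

**Theorem 2.** *Suppose that $P(q)$ holds for some $q>2$. Then for $0<r<q'$ and $f_1,f_2,f_3\in C_c^\infty(\mathbb R)$,*
$$\|T(f_1,f_2,f_3)\|_r\le C_{q,r}\,\big\|M_qf_1\cdot M_qf_2\cdot M_qf_3\big\|_r .$$

### What is not simplified

OpenAI's local estimate is deep, and its proof takes up most of [O]. I did not find a way to avoid it or to shorten its proof. **This note therefore falls short of a proof independent of [O].** It simplifies the deduction of Theorem 1 from that estimate, which is the work done in [H]. It imports exactly what [H] imports from [O].

### Credit for the ideas

The kernel in Section 4 is taken from [O, Lemma 2.4]. That lemma also contains a stopping-time proof of Corollary 4 below and the duality argument for $r=1$. Averaging over translated and dilated lattices is Petermichl's device [P]. Sorting by level sets and summing $r$-th powers is the classical mechanism of atomic decompositions; see [CMS], and [MPTT] for a multilinear use of the sorting.

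## 2. The input

A *dyadic lattice* is a nested sequence of partitions of $\mathbb R$, called generations, into half-open intervals of lengths $\ell2^i$, $i\in\mathbb Z$.

Fix $c_0>0$ and $C_0\ge1$; their values are chosen in Section 4. A smooth function $w_I$ on $\mathbb R^2$ is *admissible* for an interval $I$ if the following hold.

- **(i)** On the support of $w_I$, the points $x+jt$, $0\le j\le3$, lie in $I$ at distance at least $c_0|I|$ from its endpoints.
- **(ii)** $\int w_I(u-jt,t)\,dt=0$ for all $u\in\mathbb R$ and $0\le j\le3$.
- **(iii)** $|\partial^\alpha w_I|\le |I|^{-|\alpha|}\big(C_0(|\alpha|+2)\big)^{C_0(|\alpha|+2)}$ for every multi-index $\alpha$.

Put
$$\Lambda_I(f)=\frac1{|I|}\iint w_I(x,t)\prod_{j=0}^3f_j(x+jt)\,dx\,dt .$$
This is $|I|H_I$ in the notation of [O] and [H]. In this section and the next, the $f_j$ are compactly supported functions in $L^q$, with $q>2$.

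An *$N$-family* is a finite set of intervals from at most $N$ consecutive generations of one lattice, each interval carrying an admissible kernel. Let $C_N$ be the least constant such that
$$\sum_{I\in\mathcal I}|\Lambda_I(f)|\le C_N\int\prod_{j=0}^3M_qf_j \tag{1}$$
for all $N$-families $\mathcal I$ and all $f_0,\dots,f_3$.

This constant is finite. Indeed, Cauchy–Schwarz applied to the factors $f_0(x)f_1(x+t)$ and $f_2(x+2t)f_3(x+3t)$ gives
$$|\Lambda_I(f)|\lesssim|I|\prod_j\langle f_j\rangle_{2,I}\le\int_I\prod_jM_qf_j,$$
so $C_N\lesssim N$.

**Property $P(q)$.** For every sufficiently small $c>0$ there is $A<\infty$, independent of $N$, for which the following holds. Let $\mathcal I$ be an $N$-family whose members lie in an interval $J$ of the same lattice. Suppose that $\langle f_j\rangle_{q,K}\le1$ for $0\le j\le3$ whenever $K$ is a lattice interval with $I\subseteq K\subseteq J$ for some $I\in\mathcal I$. Then
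$$\sum_{I\in\mathcal I}|\Lambda_I(f)|\le(A+cC_N)\,|J|.$$

**Local estimate** (OpenAI [O, Proposition 2.3 and §10.3]). *There is $q_*\in(2,3)$ such that $P(q)$ holds for every $q\in(2,q_*)$.*

The quantifier needs a comment. The proposition is printed in [O] for "a suitable fixed $q\in(2,3)$". Hu [H, §2] points out that its proof restricts $q$ only by a condition $\gamma(q-2)<1/8$, with $\gamma$ independent of $q$ ([O, §10.3, p. 92]). This gives the form above, which is the form used in [H]. Hu also records a minor correction to [O, Lemma 8.6] that leaves the proposition unchanged. I have not rechecked the proof in [O].

Theorem 2 is proved for each $q$ separately. From the printed statement alone, it therefore gives Theorem 1 for $p_j>q$ and $r<q'$, with OpenAI's exponent $q$.

## 3. Level sets

Assume $P(q)$. Fix a permitted $c\le1/512$ and the corresponding $A$, and write $B_N=A+cC_N$.

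**Lemma 3.** *Let $\mathcal I$ be an $N$-family whose members lie in a measurable set $\Omega$. Suppose that $\inf_IM_qf_j\le a_j$ for all $I\in\mathcal I$ and $0\le j\le3$, where $a_j>0$. Then*
$$\sum_{I\in\mathcal I}|\Lambda_I(f)|\le B_N\,a_0a_1a_2a_3\,|\Omega|.$$

*Proof.* If $K\supseteq I$ with $I\in\mathcal I$, then $\langle f_j\rangle_{q,K}\le\inf_IM_qf_j\le a_j$. So $P(q)$ applies to the functions $f_j/a_j$ inside each maximal member $J$ of $\mathcal I$. These intervals $J$ are disjoint and lie in $\Omega$. Sum over them. ∎

We now sort the intervals. Consider $m$ nonzero functions $f_j$. We shall use $m=4$ with $0\le j\le3$, and $m=3$ with $1\le j\le3$.

For every bounded interval $I$ we have $0<\inf_IM_qf_j<\infty$. Say that $I$ has *class* $k=(k_j)\in\mathbb Z^m$ if
$$2^{k_j}\le\inf_IM_qf_j<2^{k_j+1}\qquad\text{for all }j.$$
Set
$$\lambda_k=\prod_j2^{k_j},\qquad \Omega_k=\{x: M_qf_j(x)\ge2^{k_j}\text{ for all }j\}.$$
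Every interval of class $k$ lies in $\Omega_k$. The set $\Omega_k$ is bounded, because $M_qf_j$ tends to zero at infinity.

For $s>0$, summing $m$ geometric series at each point and integrating gives
$$\sum_{k\in\mathbb Z^m}\lambda_k^s\,|\Omega_k|\le(1-2^{-s})^{-m}\int\prod_j(M_qf_j)^s. \tag{2}$$

**Corollary 4.** *For all $N$, we have $C_N\le512A$ and $B_N\le2A$.*

*Proof.* In (1) we may assume that all four functions are nonzero. Apply Lemma 3 to the intervals of each class $k\in\mathbb Z^4$, with $a_j=2^{k_j+1}$ and $\Omega=\Omega_k$. By (2) with $s=1$,
$$\sum_{I\in\mathcal I}|\Lambda_I(f)|\le16B_N\sum_k\lambda_k|\Omega_k|\le256B_N\int\prod_{j=0}^3M_qf_j.$$
Hence $C_N\le256B_N\le256A+C_N/2$. Since $C_N$ is finite, both claims follow. ∎

## 4. The operator as an integral over intervals

### One kernel

Let $\beta(u)=e^{-1/(1-u^2)}$ for $|u|<1$, and $\beta(u)=0$ otherwise. Let $\omega(X)$ be the multiple of $\beta(10(X-\tfrac12))$ with integral $1$. Let $\varphi(S)=\tfrac e6S^3\beta(30S)$, so that $\varphi$ is odd and $\varphi'''(0)=1$. Define
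$$W(X,S)=\prod_{j=0}^3(\partial_S-j\partial_X)\,[\omega(X)\varphi(S)],$$
and for $I=[y,y+a)$ put
$$w_I(x,t)=W\Big(\frac{x-y}{a},\frac ta\Big).$$

These kernels are admissible.

- On the support of $W$ we have $|X+jS-\frac12|\le\frac15$. This gives (i) with $c_0=\frac14$.
- For each $j$ we can write $W=(\partial_S-j\partial_X)V$ with $V\in C_c^\infty$. Then $W(u-jS,S)=\frac{d}{dS}V(u-jS,S)$, which gives (ii).
- The standard bound $\|\beta^{(n)}\|_\infty\le C^{n+1}(n!)^2$ gives $\|\partial^\alpha W\|_\infty\le C_1^{|\alpha|+1}((|\alpha|+4)!)^2$. This gives (iii) for a large absolute constant $C_0$.

Every term of $W$ containing $\partial_X$ has integral zero in $X$. Therefore
$$\int W(X,S)\,dX=\varphi^{(4)}(S). \tag{3}$$

### Recovering $T$

Fix $f_1,f_2,f_3\in C_c^\infty$, and set
$$G_x(t)=\prod_{j=1}^3f_j(x+jt),\qquad T_I(x)=\frac1{|I|}\int w_I(x,t)\,G_x(t)\,dt.$$
Then $T_I$ vanishes outside $I$, and $\int f_0T_I=\Lambda_I(f)$. Moreover, $T_I=0$ unless $I$ meets the support of $f_1$.

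Let $\mu_n$ be the measure $dy\,da/a^2$ on the intervals $[y,y+a)$ with $y\in\mathbb R$ and $2^{-n}\le a<2^n$. Define
$$T^{(n)}=\int T_I\,d\mu_n(I).$$
All the integrands involved are bounded and compactly supported, so Fubini's theorem applies. By (3),
$$T^{(n)}(x)=\int K_n(t)\,G_x(t)\,dt,$$
where
$$K_n(t)=\int_{2^{-n}}^{2^n}\varphi^{(4)}\Big(\frac ta\Big)\frac{da}{a^2}=\frac{\varphi'''(2^nt)-\varphi'''(2^{-n}t)}{t}.$$
The kernel $K_n$ is odd, satisfies $|K_n(t)|\lesssim1/|t|$ uniformly in $n$, and tends to $-1/t$ for $t\ne0$. By dominated convergence, for every $x$,
$$T^{(n)}(x)=\int_0^\infty K_n(t)\big(G_x(t)-G_x(-t)\big)\,dt\ \longrightarrow\ T(f_1,f_2,f_3)(x). \tag{4}$$

### Averaging over lattices

For $1\le b<2$ and $0\le\theta<1$, let $\mathcal D_{b,\theta}$ consist of the intervals
$$b2^n\theta+b2^i[l,l+1),\qquad -n\le i<n,\quad l\in\mathbb Z.$$
These form $2n$ consecutive generations of a dyadic lattice. For every nonnegative Borel function $F$ of intervals,
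$$\int F\,d\mu_n=\int_1^2\!\!\int_0^1\sum_{I\in\mathcal D_{b,\theta}}F(I)\,d\theta\,\frac{db}{b}. \tag{5}$$

To see this, fix $a=b2^i$. Since $b2^n$ is an integer multiple of $a$, summing in $l$ and integrating in $\theta$ gives the measure $dy/a$. Summing in $i$ and integrating in $b$ then gives $da/a$.

The measure $d\theta\,db/b$ has total mass $\log2<1$. In each $\mathcal D_{b,\theta}$ only finitely many intervals have $T_I\ne0$, and these form a $2n$-family.

## 5. Proof of the theorems

*Proof of Theorem 2.* We may assume that $f_1,f_2,f_3$ are nonzero. By (4) and Fatou's lemma, it suffices to bound $T^{(n)}$ uniformly in $n$.

**The case $0<r\le1$.** Sort the intervals into classes $k\in\mathbb Z^3$ using $f_1,f_2,f_3$. The classes are Borel sets. Indeed,
$$|M_qf_j(x+h)-M_qf_j(x)|\le\|f_j(\cdot+h)-f_j\|_\infty,$$
so $\inf_IM_qf_j$ is continuous in the endpoints of $I$. Write
$$T^{(n)}=\sum_kU_k,\qquad U_k=\int_{\{I\text{ of class }k\}}T_I\,d\mu_n(I).$$
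The function $U_k$ vanishes outside $\Omega_k$.

Fix $k$, and choose a compactly supported $f_0$ with $|f_0|\le1$ and $f_0U_k=|U_k|$. In each lattice, apply Lemma 3 to the intervals of class $k$, with $a_0=1$ and $a_j=2^{k_j+1}$ for $j=1,2,3$. The set $\Omega_k$ is the same for all lattices. Thus (5) and Corollary 4 give
$$\|U_k\|_1\le\int_{\{I\text{ of class }k\}}|\Lambda_I(f)|\,d\mu_n(I)\le16A\,\lambda_k|\Omega_k|.$$
By Hölder's inequality on $\Omega_k$,
$$\int|U_k|^r\le|\Omega_k|^{1-r}\|U_k\|_1^r\le(16A)^r\lambda_k^r\,|\Omega_k|.$$
Since $r\le1$, we have $|T^{(n)}|^r\le\sum_k|U_k|^r$. By (2) with $s=r$,
$$\int|T^{(n)}|^r\le(16A)^r(1-2^{-r})^{-3}\int\prod_{j=1}^3(M_qf_j)^r.$$

**The case $1<r<q'$.** Here $r'>q$, so $M_q$ is bounded on $L^{r'}$ by the maximal theorem. For bounded compactly supported $f_0$, (5), (1), Corollary 4 and Hölder's inequality give
$$\Big|\int f_0T^{(n)}\Big|\le512A\int\prod_{j=0}^3M_qf_j\lesssim\|f_0\|_{r'}\Big\|\prod_{j=1}^3M_qf_j\Big\|_r.$$
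Duality finishes the proof. ∎

*Proof of Theorem 1.* Since $p_j>2$ and $r<2$, we can choose $q\in(2,q_*)$ with $q<\min_jp_j$ and $r<q'$. For $f_j\in C_c^\infty$, Theorem 2, Hölder's inequality and the maximal theorem give
$$\|T(f_1,f_2,f_3)\|_r\lesssim\prod_{j=1}^3\|M_qf_j\|_{p_j}\lesssim\prod_{j=1}^3\|f_j\|_{p_j}.$$
Density of $C_c^\infty$ in each $L^{p_j}$, trilinearity and completeness of $L^r$ give a unique bounded extension.

This extension agrees with the principal value on Schwartz functions. Indeed, smooth cutoffs of the $f_j$ converge to $f_j$ both in $L^{p_j}$ and in the Schwartz topology, and under the latter convergence the principal values converge pointwise. ∎

## References

- **[CMS]** R. Coifman, Y. Meyer and E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).
- **[DKT]** P. Durcik, V. Kovač and C. Thiele, *Power-type cancellation for the simplex Hilbert transform*, J. Anal. Math. 139 (2019).
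- **[H]** B. Hu, *Sparse domination and an extended $L^p$ range for the trilinear Hilbert transform*, arXiv:2610.39096 (2026).
- **[LT]** M. Lacey and C. Thiele, *$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$*, Ann. of Math. 146 (1997).
- **[LMO]** K. Li, J. M. Martell and S. Ombrosi, *Extrapolation for multilinear Muckenhoupt classes and applications*, Adv. Math. 373 (2020).
- **[MPTT]** C. Muscalu, J. Pipher, T. Tao and C. Thiele, *Bi-parameter paraproducts*, Acta Math. 193 (2004).
- **[O]** OpenAI, *An $L^3$ bound for the trilinear Hilbert transform*, preprint, 5 October 2026, catalogue result 086, github.com/openai/math.
- **[P]** S. Petermichl, *Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol*, C. R. Acad. Sci. Paris Sér. I 330 (2000).
- **[T]** T. Tao, *Cancellation for the multilinear Hilbert transform*, Collect. Math. 67 (2016).
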